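\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[total={6.6in,9.6in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Cent}{\mathrm{Cent}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\avg}{\mathrm{avg}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\cycgcd}{\mathrm{cycgcd}}
\newcommand{\Nm}[1]{\|#1\|}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\phi}{\varphi}
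\renewcommand{\epsilon}{\varepsilon}
\setlist[enumerate]{label=(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Asymptotics of extensions of simple $\Q$-algebras\\ with varying center}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gundlach and Seguin counted the inner Galois extensions of a simple $\Q$-algebra $K$ with a fixed center. We let the center vary. We give asymptotics for the Galois extensions of $K$ with outer automorphism group $G$, for every abelian group $G$ and for a large class of nilpotent groups; their theorem is the case $G=1$. We also count extensions that need not be Galois, with center in any family of number fields that does not grow too fast. This gives asymptotics for all extensions of $K$ of degree $n\le5$, and for all non-outer extensions of degree $n\le 11$. Removing the growth condition is equivalent to the weak form of Linnik's conjecture on the number of number fields.
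\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Context}

Two conjectures guide the counting of number fields by discriminant. The first, attributed to Linnik, predicts linear growth for the number of extensions of fixed degree. The results in small degree are gathered in \cite{bsw}, and general bounds can be found in \cite{schmidt,ev}. The second, due to Malle \cite{malle}, predicts the growth when the Galois group is fixed. An asymptotic formula is known for abelian groups \cite{wright} and for many nilpotent groups \cite{kp,alww}.

The analogous problem for noncommutative algebras is more recent. Linowitz, McReynolds, Pollack and Thompson \cite{lmpt} counted the central simple algebras over a given number field. Gundlach and Seguin \cite{gs} then began the quantitative study of extensions of an arbitrary simple $\Q$-algebra, and we continue that study here.

\subsection{Focus of this work}

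All algebras are finite-dimensional over $\Q$. We fix a simple algebra $K$ with center $F$, and we write $[K:F]=m^2$. An \emph{extension} $L/K$ is a simple algebra $L$ with an embedding of $K$. Extensions are counted up to isomorphisms that respect the embeddings. The \emph{degree} is $[L:K]=\dim_\Q L/\dim_\Q K$, and $\Out(L/K)$ is the quotient of $\Aut(L/K)$ by the subgroup of inner automorphisms. The extension is \emph{Galois} if $L^{\Aut(L/K)}=K$, \emph{inner} if $\Out(L/K)=1$, and \emph{outer} if the identity is its only inner automorphism. The discriminant $d(L/K)$ is recalled in Subsection~\ref{ssn:prelim}.

\begin{question}[{\cite[Question~1.2]{gs}}]\label{qn}
How does the number of extensions $L/K$ of degree $n$ with $d(L/K)\le X$ grow with $X$?
\end{question}

The main result of \cite{gs}, their Theorem~2.16, is an asymptotic formula $CX^{1/a}(\log X)^{b-1}$ for inner Galois extensions. These are the extensions whose center $Z(L)$ lies in $F$, so only finitely many centers occur. In \cite[Section~4]{gs}, the authors propose to let the center vary. They point out that this raises uniformity problems, which they leave open even when $F\cdot Z(L)$ is quadratic over $F$. We solve these problems in two settings.

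\subsubsection{Galois extensions.}
In Section~\ref{sn:galois}, we drop the word ``inner''. Theorem~\ref{thm:galois} counts the Galois extensions with $\Out(L/K)\simeq G$, where $G$ is any nilpotent group whose elements of order $u$ commute with each other. Here $u$ is an explicit prime, and the condition holds for all abelian groups. We obtain
\[
 CX^{1/a}(\log X)^{b-1}\bigl(1+O((\log X)^{-\delta})\bigr),
\]
with explicit $a$ and $b$, and with $C>0$ as soon as one such extension exists. For $G=1$, this is \cite[Theorem~2.16]{gs} with an error term. For field extensions, it is the case of the regular representation in \cite[Corollary~1.2]{alww}. In general, the center and the Brauer class both contribute to $b$, and they are not independent. For example, there are $\sim CX^{1/4}(\log X)^{1/4}$ Galois extensions $L/\Q(i)$ of degree $4$ with $Z(L)\cap\Q(i)=\Q$.

\subsubsection{General extensions.}
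In Section~\ref{sn:general}, we drop the word ``Galois'' as well. Theorem~\ref{thm:family} gives a formula of the same shape when the center runs through a family of number fields. We need only an upper bound for the size of the family, slightly weaker than linear growth. For instance, the centers may be all Galois extensions of a given field with any given group. As a consequence, for every $K$:
\begin{itemize}
\item Question~\ref{qn} has a complete answer for $n\le 5$, the range in which it is answered for fields;
\item non-outer extensions are counted asymptotically for $n\le 11$ and for prime $n$;
\item almost all extensions are outer for $n\le27$ and for prime $n$.
\end{itemize}

We do not answer Question~\ref{qn} in all degrees, nor do we treat all groups $G$. These problems contain the conjectures of Linnik and Malle. For non-outer extensions, we identify what is missing: the asymptotic formula holds for every family of centers if and only if the weak form of Linnik's conjecture holds (Proposition~\ref{prop:equiv}).

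\subsubsection{Strategy.}
As in \cite{lmpt,gs}, we describe algebras by local invariants and detect the reciprocity law with characters. As in \cite{kp,alww}, we divide the extensions into families whose contributions form a convergent series. The new difficulty is that the primes at which $L$ may ramify depend on how they split in $Z(L)$, while the discriminant of $Z(L)$ is typically a power of $X$. We use the large sieve, in the manner of \cite{los}, to remove this dependence at all primes larger than $\exp((\log X)^\eta)$. The remaining dependence is mild enough for Poisson summation in Galois cohomology, a method developed in \cite{fln,ao}.

\subsection{Preliminaries and notation}\label{ssn:prelim}

\subsubsection{Brauer groups.}
We use the following facts \cite[\S\S31--32]{reiner}. A class in the Brauer group of a number field amounts to a finitely supported family of local invariants $\lambda_v\in\Q/\Z$ with sum zero, where $\lambda_v=0$ at complex places and $2\lambda_v=0$ at real places. Extending scalars multiplies the invariants by the local degrees. The index of a class equals its order. The \emph{local index} $m_v$ is the order of $\lambda_v$.

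\subsubsection{Discriminants.}
Let $L$ be simple with center $Z$, and write $[L:Z]=M^2$. For a subfield $E\subseteq Z$, let $d(Z/E)$ be the norm of the relative discriminant. Following \cite[Subsection~1.4]{gs}, we put
\begin{equation}\label{eq:disc}
 d(L/E)=d(Z/E)^{M^2}\prod_{p\text{ prime of }Z}\Nm p^{M^2(1-1/m_p)},
 \qquad d(L/K)=\frac{d(L/\Q)}{d(K/\Q)^{[L:K]}}.
\end{equation}
When $E$ and $[L:K]$ are fixed, the numbers $d(L/K)$, $d(L/E)$ and $d(L/\Q)$ are proportional. For fields of bounded degree, the discriminant is bounded by a fixed power of the product of the ramified primes.

\subsubsection{Terminology.}
Number fields lie in $\overline\Q$, and $\Gamma_k$ is the absolute Galois group of $k$. The norm of an ideal $\fa$ is $\Nm\fa$, and $\nu(\fa)$ is its number of prime factors. For a finite set of places $\Sigma$, we let $\Nm\Sigma$ be the product of the norms of its primes. The average of a function $\psi$ on a finite group is $\avg(\psi)$. For a permutation $\gamma$, we let $\cycgcd(\gamma)$ be the greatest common divisor of its cycle lengths. By \cite[Theorem~1]{fks}, a transitive group of degree at least $2$ contains a fixed-point-free element of prime power order, and hence an element with $\cycgcd(\gamma)\geq2$.

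\section{Galois extensions}\label{sn:galois}

This section is devoted to Theorem~\ref{thm:galois}. We classify extensions in Subsection~\ref{ssn:facts} and state the theorem in Subsection~\ref{ssn:main}. Subsection~\ref{ssn:combi} reduces the problem to certain sums over lifts of a Galois representation. After the analytic preparations of Subsection~\ref{ssn:analytic}, we evaluate these sums in Subsection~\ref{ssn:lifts}. The last two subsections add up the results and show that the leading coefficient is positive.

\subsection{General facts about extensions}\label{ssn:facts}

Let $Z$ be a number field. We have $F\otimes_\Q Z=\prod_O F_O$, where $O$ runs through the $\Gamma_Z$-orbits in $\Hom(F,\overline\Q)$ and $[F_O:Z]=|O|$. Let $K_O=K\otimes_FF_O$. A \emph{type} over $Z$ is a nonzero family $\bj=(j_O)$ of nonnegative integers. Its \emph{rank} is $r=\sum_O|O|j_O$. The next statement is a form of Yu's description of homomorphisms between semisimple algebras \cite{yu}.

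\begin{proposition}\label{prop:classif}
Extensions $L/K$ equipped with an isomorphism $Z\simeq Z(L)$ are classified by the pairs $(\bj,\alpha)$, where $\bj$ is a type and $\alpha\in\Br(Z)$ satisfies
\begin{equation}\label{eq:embed}
 j_O\cdot\bigl(\alpha_{F_O}-[K_O]\bigr)=0\quad\text{in }\Br(F_O)\text{ for all }O.
\end{equation}
We have $[L]=\alpha$ and $[L:Z]=(mr)^2$. Moreover, $\dim_Z\Cent_L(K)=\sum_O|O|j_O^2$ and $\Cent_L(\Cent_L(K))=KZ$.
\end{proposition}

\begin{proof}
Such an extension is a central simple $Z$-algebra $L$ with a $Z$-algebra homomorphism $\prod_OK_O\to L$. Write $L=\End_\Delta(V)$, where $\Delta$ is a division algebra of class $\alpha$. The idempotents of $\prod_O K_O$ split $V$ as $\bigoplus_OV_O$, and $K_O$ embeds in $\End_\Delta(V_O)$ when $V_O\ne0$. By \cite[Lemma~2.5]{gs}, $K_O$ embeds in a central simple $Z$-algebra of class $\alpha$ if and only if that algebra has dimension $(m|O|j_O)^2$ for an integer $j_O$ satisfying \eqref{eq:embed}. This defines $\bj$.

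The pair $(\bj,\alpha)$ determines $\Delta$ and the $V_O$, and the embeddings are unique up to conjugation by the Skolem--Noether theorem. Conversely, take a pair satisfying \eqref{eq:embed}. Multiplying by $m$ and corestricting gives $m|O|j_O\alpha=0$, so modules $V_O$ of the required dimensions exist. The last two claims follow from the centralizer theorem in each $\End_\Delta(V_O)$.
\end{proof}

By the Skolem--Noether theorem, $\Out(L/K)$ embeds in $\Aut(Z)$. By Proposition~\ref{prop:classif}, its image is the stabilizer of $(\bj,\alpha)$. The next proposition is close to \cite[Theorem~4.2]{gs}, which treats division algebras.

\begin{proposition}\label{prop:galois}
Let $E\subseteq F$ be a subfield and $d=[F:E]$. Galois extensions $L/K$ with $Z(L)\cap K=E$ are classified by the triples $(Z,j,\alpha)$, where $Z/E$ is a finite Galois extension, $j\ge1$, and $\alpha\in\Br(Z)$ is invariant under $\Gal(Z/E)$ and satisfies \eqref{eq:embed} with $j_O=j$ for every $O\subseteq\Hom_E(F,\overline\Q)$. We have
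\[
 \Out(L/K)=\Gal(Z/E),\qquad [L:Z]=(mdj)^2,\qquad [L:K]=[Z:E]\,dj^2.
\]
\end{proposition}

\begin{proof}
Let $L/K$ be any extension, with center $Z$, and let $G=\Out(L/K)$. The algebra fixed by the inner automorphisms is $\Cent_L(\Cent_L(K))=KZ$ \cite[Lemma~2.2]{gs}. It is a $G$-equivariant quotient of $K\otimes_\Q Z$. Taking invariants is exact in characteristic zero, so $L^{\Aut(L/K)}=K\cdot Z^G$. Thus $L/K$ is Galois if and only if $Z^G=Z\cap K$.

If $Z^G=Z\cap K=E$, then $KZ$ is a quotient of $K\otimes_EZ$. The simple factors of this algebra are the $K_O$ with $O\subseteq\Hom_E(F,\overline\Q)$, and $G$ permutes them transitively. So the type takes a constant value $j$ on these orbits and vanishes on the others. Conversely, a triple $(Z,j,\alpha)$ gives an extension of this type. The two copies of $E$ in $L$ coincide, and the stabilizer of $(\bj,\alpha)$ is $\Gal(Z/E)$, so $L/K$ is Galois. Finally, an isomorphism of such extensions restricts to an $E$-isomorphism of their centers, and so preserves the triple.
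\end{proof}

\subsection{Notation and main theorem}\label{ssn:main}

\subsubsection{The fixed data.}
We fix a subfield $E\subseteq F$, a finite nilpotent group $G$, and an integer $j\geq1$. We let
\[
 d=[F:E],\qquad M=mdj,\qquad n=|G|dj^2,
\]
and we assume $n\ge2$. Let $\hat F$ be the Galois closure of $F/E$. Let $\pi:\Gamma_E\to\Pi=\Gal(\hat F/E)\subseteq\mathfrak S_d$ be the projection, and let $U=\mathrm{lcm}_{\gamma\in\Pi}\,\cycgcd(\gamma)$. Since $n\geq 2$, we have $|G|jU\ge2$.

\begin{definition}
The prime $u$ is the least prime factor of $|G|jU$. The set $\mathcal L$ consists of the Galois extensions $L/K$ of degree $n$ with $Z(L)\cap K=E$ and $\Out(L/K)\simeq G$.
\end{definition}

\subsubsection{The exponents.}
For a finite $\Gamma_E$-module $A$ killed by $u$, let $A^*=\Hom(A,\mu_u)$, and let $b(A)$ be the number of $\Gamma_E$-orbits in $A^*\setminus\{0\}$. Let
\[
 \mathcal C=\bigl\{(g,\gamma)\in G\times\Pi \;\big|\; u\text{ divides }j\cdot\cycgcd(\gamma^{\ord(g)})\bigr\}.
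\]
If $L\in\mathcal L$ has center $Z$, then $\Gal(Z\hat F/E)$ is a subgroup of $G\times\Pi$. We let $\beta(L)$ be the proportion of its elements that lie in $\mathcal C$. We let $A_L$ be the subgroup of $\Gal(Z\hat F/\hat F)$ generated by the elements of order $u$. Under the hypothesis of the theorem, $A_L$ is abelian, and $\Gamma_E$ acts on it by conjugation.

\subsubsection{Statement of the main theorem.}

\begin{theorem}\label{thm:galois}
Assume that the elements of order $u$ of the nilpotent group $G$ commute with each other.
\begin{enumerate}
\item If $\mathcal L$ is not empty, there are $C,\delta>0$ such that the number $N(X)$ of $L\in\mathcal L$ with $d(L/K)\le X$ satisfies
\[
 N(X)=CX^{1/a}(\log X)^{b-1}\bigl(1+O((\log X)^{-\delta})\bigr),
\]
where $a=|G|M^2\left(1-\frac1u\right)$ and $b=\max_{L\in\mathcal L}\bigl(b(A_L)+(u-1)\beta(L)\bigr)>0$.
\item The statement remains true if $\mathcal L$ is replaced throughout by its subset of division algebras.
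\end{enumerate}
\end{theorem}

\begin{remark}\label{rk:cases}
If $u\nmid|G|$, the hypothesis is vacuous and $A_L=1$. In this case, $\beta(L)$ is the proportion $\beta>0$ of $\gamma\in\Pi$ with $u\mid j\cdot\cycgcd(\gamma)$. So $b=(u-1)\beta$, as in \cite[Theorem~2.16]{gs}.

For $K=\Q(i)$, $E=\Q$, $G=\Z/2\Z$ and $j=1$, we have $u=2$ and $a=4$. Every center other than $\Q(i)$ gives $b(A_L)=1$ and $\beta(L)=\frac14$, and $b=\frac54$. This is the example from the introduction.
\end{remark}

\subsection{Combinatorial formulation of the counting problem}\label{ssn:combi}

Let $S$ be the set of places of $E$ that are archimedean, divide $u|G|$, ramify in $F$, or lie below a place where $K$ ramifies. For each place $v$ of $E$, fix a decomposition group $\Gamma_v\subseteq\Gamma_E$.

\subsubsection{Local conditions.}
By Proposition~\ref{prop:galois}, each $L\in\mathcal L$ corresponds to $|\Aut(G)|$ pairs $(\phi,\lambda)$. Here $\phi:\Gamma_E\to G$ is a surjection cutting out $Z$, and $\lambda_v\in\frac1M\Z/\Z$ is the common invariant of $\alpha$ at the places above $v$. Let $Z_v/E_v$ be cut out by $\phi|_{\Gamma_v}$. A finitely supported family $\lambda$ occurs if and only if:
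\begin{enumerate}[label=(\Roman*)]
\item for every $v$, $\lambda_v$ is the invariant of a class in $\Br(Z_v)$, and $j[F_wZ_v:Z_v]\lambda_v=j[F_wZ_v:F_w]\,\mathrm{inv}(K_w)$ for all places $w\mid v$ of $F$;
\item $\sum_v[G:\phi(\Gamma_v)]\,\lambda_v=0$.
\end{enumerate}
For $p\notin S$, condition (I) says that the order $m_p$ of $\lambda_p$ divides $j\gcd_{w\mid p}[F_wZ_p:Z_p]$, which is a divisor of $jU$. If $\phi$ is unramified at $p$, it follows that $m_p=u$ is allowed exactly when $(\phi,\pi)(\Frob_p)\in\mathcal C$.

We order the pairs by the height $H=d(L/E)^{1/a}$. Let $e_p$ be the ramification index of $\phi$ at $p$. By \eqref{eq:disc}, the factor of $H$ at $p\notin S$ is
\[
 \Nm p^{\left(1-\frac1{e_pm_p}\right)/\left(1-\frac1u\right)}.
\]
The integer $e_pm_p$ divides $|G|jU$, so it is $1$, or $u$, or larger than $u$. The factor is accordingly $1$, or $\Nm p$, or at least $\Nm p^{1+1/u^2}$.

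\subsubsection{Lifts.}

\begin{definition}\label{def:datum}
A \emph{lifting datum} consists of a finite set of places $\Sigma\supseteq S$, an abelian normal subgroup $A\subseteq G$ killed by $u$, and a surjection $\phi_0:\Gamma_E\to G$ that is unramified outside $\Sigma$ modulo $A$. We attach the following objects to it.
\begin{itemize}
\item The set $\Phi$ consists of the homomorphisms $\phi\equiv\phi_0\bmod A$ that are $A$-conjugate to $\phi_0$ on $\Gamma_v$ for every $v\in\Sigma$.
\item For $\phi\in\Phi$, the ideal $\fa(\phi)$ is the product of the primes outside $\Sigma$ at which $\phi$ ramifies.
\item The set $\Phi^*$ consists of those $\phi\in\Phi$ for which the images of all inertia groups outside $\Sigma$ generate $A$.
\item The group $J\subseteq G\times\Pi$ is generated by $A\times1$ and the image of $(\phi_0,\pi)$.
\end{itemize}
\end{definition}

The group $\Gamma_E$ acts on $A$ by conjugation through $\phi_0$. As $\pi$ is unramified outside $\Sigma$, the image of $(\phi,\pi)$ is $J$ for every $\phi\in\Phi^*$. In particular, such a $\phi$ is surjective. For a real class function $\psi$ on $J$, put
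\[
 R_\psi(T)=\sum_{\phi\in\Phi^*}\ \sum_{\fb}\ \prod_{p\mid\fb}\psi\bigl((\phi,\pi)(\Frob_p)\bigr).
\]
Here $\fb$ runs through the squarefree ideals prime to $\Sigma$ and to $\fa(\phi)$ such that $\Nm{\fa(\phi)\fb}\le T$.

We will use the following standard consequence of nilpotency.

\begin{lemma}\label{lem:nilp}
There is a constant $B$ such that, for every finite $\Sigma\supseteq S$, at most $B^{|\Sigma|}$ homomorphisms from $\Gamma_E$ to $G$, or to a given quotient of $G$, are unramified outside $\Sigma$. If $(\Sigma,A,\phi_0)$ is a lifting datum, the same bound holds for the classes in $H^1(\Gamma_E,A)$ or $H^1(\Gamma_E,A^*)$ that are unramified outside $\Sigma$.
\end{lemma}

\begin{proof}
For coefficients $\Z/\ell\Z$ and $\mu_u$, the bound follows from class field theory and Kummer theory. Now use induction along a central series of $G$ with quotients of prime order. The lifts of a homomorphism through one step form an empty set or a torsor under homomorphisms to $\Z/\ell\Z$. The series also induces filtrations of $A$ and $A^*$ with quotients $\Z/u\Z$ and $\mu_u$ respectively.
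\end{proof}

\subsubsection{Division into pieces.}
Given a pair $(\phi,\lambda)$, let $\Sigma=S\cup\{p\mid e_pm_p>u\}$, and let $A$ be generated by the images of the inertia groups outside $\Sigma$. These images have order $1$ or $u$. So $A$ is an abelian normal subgroup killed by $u$; this is where we use the hypothesis of the theorem. Two pairs lie in the same \emph{piece} if they have the same $\Sigma$, the same $A$, the same $\phi\bmod A$ and, at every $v\in\Sigma$, the same $\lambda_v$ and the same $A$-conjugacy class of $\phi|_{\Gamma_v}$.

Let $\xi$ be a piece. Any of its elements $(\phi_0,\lambda_0)$ defines a lifting datum $(\Sigma,A,\phi_0)$. An element of $\xi$ is then given by some $\phi\in\Phi^*$, a squarefree ideal $\fb$ prime to $\Sigma$ and to $\fa(\phi)$ whose prime factors have Frobenius in $\mathcal C$, and nonzero $\lambda_p\in\frac1u\Z/\Z$ for $p\mid\fb$, subject only to (II). Its height is $H_\xi\Nm{\fa(\phi)\fb}$, where $H_\xi$ is the contribution of $\Sigma$.

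Let $N_\xi(T)$ count the elements of $\xi$ with $\Nm{\fa(\phi)\fb}\le T$. The part $\sigma_\xi$ of the sum (II) over $\Sigma$ lies in $\frac1u\Z/\Z$, because $\xi$ is not empty. Detecting (II) with the $u$ characters of $\frac1u\Z/\Z$ gives
\begin{equation}\label{eq:piece}
 N_\xi(T)=\frac1uR_{\psi_0}(T)+\Bigl(\one_{\sigma_\xi=0}-\frac1u\Bigr)R_{\psi_1}(T),
\end{equation}
where
\[
 \psi_0=(u-1)\one_{\mathcal C},\qquad
 \psi_1(g,\gamma)=\one_{\mathcal C}(g,\gamma)\cdot
 \begin{cases}u-1&\text{if $u$ divides }[G:\langle g\rangle],\\-1&\text{otherwise.}\end{cases}
\]
Note that $|\psi_1|\le\psi_0$.

By Lemma~\ref{lem:nilp}, after increasing $B$, there are at most $B^{|\Sigma|}$ pieces with a given $\Sigma$. We also have $H_\xi\ge\Nm{\Sigma\setminus S}^{1+1/u^2}$. Hence, for all small enough $\delta>0$ and some constant $B$,
\begin{equation}\label{eq:sum}
 \sum_\xi H_\xi^{-1+\delta}<\infty
 \qquad\text{and}\qquad
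 N_\xi(T)\ll H_\xi^{\delta/2}\,T(\log 2T)^B\quad(T\ge1).
\end{equation}
The second bound follows from Lemma~\ref{lem:nilp} applied to $\Sigma$ together with the prime factors of $\fa(\phi)$.

\subsection{Analytic lemmas}\label{ssn:analytic}

In this subsection and the next, the integer $B\ge2$ bounds the degrees of all number fields and the absolute values of all functions on primes. It is also large enough for Lemma~\ref{lem:nilp}. We fix $\eta\in(0,\frac12)$ and a number $D$ that is large in terms of $B$. For large $T$, we put
\[
 \Lambda=\log T,\qquad Q=\exp(\Lambda^\eta).
\]
A constant implied by $O(\cdot)$ \emph{in an exponent} depends only on $B$. Other constants may also depend on $\eta$, $D$ and the fixed data. A prime is \emph{small} if its residue characteristic is at most $Q$, and \emph{large} otherwise.

Let $h$ be a real function on the primes of a number field $k$. We extend it multiplicatively to squarefree ideals and put $\bS(h,y)=\sum_{\Nm\fn\le y}h(\fn)$, the sum being over squarefree $\fn$. Trivially, $\bS(h,y)\ll y\Lambda^{O(1)}$ for $y\le T$. We say that $h$ has \emph{mean} $b\in[-B,B]$ if
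\[
 \sum_{Q<\Nm p\le x}h(p)=b\int_Q^x\frac{dt}{\log t}+O(x\Lambda^{-D})\qquad\text{for }Q\le x\le T.
\]
This property is not affected by changing $h$ at the small primes, or at $O(\Lambda)$ other primes. For $h$ of mean $b$, put
\[
 W_Q(h)=\prod_{\ell\le Q}\Bigl(1-\frac1\ell\Bigr)^b\prod_{p\mid\ell}\Bigl(1+\frac{h(p)}{\Nm p}\Bigr)\ll\Lambda^{O(\eta)},
\]
where $\ell$ runs through rational primes.

\subsubsection{Sums of multiplicative functions.}
The first lemma is a uniform version of the Selberg--Delange theorem. See \cite{gk} for finer results of this kind.

\begin{lemma}\label{lem:lsd}
Let $h$ have mean $b$. The following estimates are uniform in $k$ and $h$.
\begin{enumerate}
\item If $h'$ has mean $b$ and agrees with $h$ at the small primes, then $\bS(h,y)-\bS(h',y)\ll y\Lambda^{O(1)-D}$ for $y\le T$.
\item For $\sqrt T\le y\le T$, we have $\bS(h,y)=\dfrac{W_Q(h)}{\Gamma(b)}\,y(\log y)^{b-1}+O\bigl(y\Lambda^{b-2+O(\eta)}\bigr)$.
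\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tau_b(i)$ be the coefficients of $\zeta(s)^b$. The function $f(i)=\sum_{\Nm\fn=i}h(\fn)$ is multiplicative on the positive integers, and $|f|\le\tau_{B^2}$. It has mean $b$ on rational primes, because only $O(\sqrt x)$ primes of $k$ of norm at most $x$ have non-prime norm.

Let $f'$ be another multiplicative function with these properties that agrees with $f$ at the powers of the primes $\ell\le Q$. Telescoping gives
\[
 f(i)-f'(i)=\sum_{\ell^t\parallel i,\ \ell>Q}f(i_1)\,(f-f')(\ell^t)\,f'(i_2).
\]
Here $i=i_1\ell^ti_2$, the prime factors of $i_1$ are less than $\ell$, and those of $i_2$ are greater than $\ell$. Sum over $i\le y$. For fixed $i_1$ and $i_2$, the prime $\ell$ runs through an interval. So the terms with $t=1$ contribute $O(y\Lambda^{-D}/i_1i_2)$, and those with $t\ge2$ contribute $O(y/Qi_1i_2)$, before weighting by $f(i_1)f'(i_2)$. Summing over $i_1$ and $i_2$ gives $O(y\Lambda^{O(1)-D})$. This proves (i).

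For (ii), apply the same estimate with $f'=\tau_b$ at the powers of the primes $\ell>Q$. Then $f'=g*\tau_b$, where $g$ is supported on integers with no prime factor above $Q$. We have $|g|\le\tau_{B^2+B}$ and $\sum_i g(i)/i=W_Q(h)$. For all $i\ge1$,
\[
 \sum_{i'\le y/i}\tau_b(i')=\frac yi(\log y)^{b-1}\Bigl(\frac1{\Gamma(b)}+O\bigl(\Lambda^{-1}(\log2i)^{O(1)}\bigr)\Bigr).
\]
This is Selberg's formula \cite[Theorem~7.17]{mv} if $i\le\sqrt y$, and it is trivial otherwise. It remains to note that
\[
 \sum_i\frac{|g(i)|}i(\log2i)^{O(1)}\ll(\log Q)^{O(1)}\sum_i\frac{|g(i)|}{i^{1-1/\log Q}}\ll\Lambda^{O(\eta)}.\qedhere
\]
\end{proof}

\subsubsection{Frobenius elements.}
Let $\Omega/k$ be Galois, and let $\psi$ be a bounded class function on its group. For any fixed $D'$, we have
\begin{equation}\label{eq:cheb}
 \sum_{\Nm p\le x}\psi(\Frob_p)=\avg(\psi)\,\mathrm{li}(x)+O_{D'}\bigl(x(\log x)^{-D'}\bigr)\qquad\text{if }d(\Omega/\Q)\le(\log x)^{D'}.
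\end{equation}
This is the effective Chebotarev theorem \cite[Theorem~1.3]{lo}. The exceptional zero is reduced to a quadratic field by \cite[Lemma~8]{stark} and then bounded by Siegel's theorem. For this reason, our implied constants are ineffective.

\begin{lemma}\label{lem:small}
Let $\Omega/k$ be unramified outside $\Sigma$, and assume $\Nm\Sigma\,d(\Omega/\Q)\ll\Lambda^{O(D)}$. Put $h(p)=\psi(\Frob_p)$ for $p\notin\Sigma$ and $h(p)=0$ for $p\in\Sigma$. Then $h$ has mean $\avg(\psi)$, and $W_Q(h)=W(h)(1+O(\Lambda^{-1}))$, where $W(h)$ is the corresponding product over all $\ell$. If $\psi\ge0$, then $W(h)>0$.
\end{lemma}

\begin{proof}
For $x\ge Q$, we have $\Lambda\le(\log x)^{1/\eta}$, so \eqref{eq:cheb} applies with $D'$ as large as we wish. This gives the mean. By partial summation, the logarithm of the product over $\ell>Q$ converges and is $O(\Lambda^{-1})$.
\end{proof}

We also need fields whose discriminant is as large as a power of $T$. The next lemma treats almost all of them. The use of high moments in the large sieve is classical; compare \cite[Section~5]{los}.

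\begin{lemma}\label{lem:sieve}
Let $\Omega/E$ be Galois and unramified outside $\Sigma$, where $\Nm\Sigma\le\Lambda^D$. There is a set $\mathcal E$ of squarefree ideals of $E$ with
\[
 \sum_{\fe\in\mathcal E}\Nm\fe^{-1/2}\ll\Lambda^{-D}
\]
that has the following property. Let $\Omega'/E$ be a Galois extension that contains $\Omega$ and is abelian over $\Omega$. Assume that it is unramified outside $\Sigma$ and the prime factors of an ideal $\fa$, where $\Nm\fa\le T$ and no element of $\mathcal E$ divides $\fa$. Then $p\mapsto\psi(\Frob_p)$ has mean $\avg(\psi)$ for every bounded real class function $\psi$ on $\Gal(\Omega'/E)$.
\end{lemma}

\begin{proof}
Consider the nontrivial irreducible representations $\rho$ of $\Gamma_E$ that factor through a Galois extension of degree at most $B$, abelian over $\Omega$. Let $\fe(\rho)$ be the product of the primes outside $\Sigma$ at which $\rho$ ramifies. Call $\rho$ \emph{exceptional} if $\Nm{\fe(\rho)}\le T$ and
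\[
 \Bigl|\sum_{Q<\Nm p\le x}\mathrm{tr}\,\rho(\Frob_p)\Bigr|>x\Lambda^{-D}\qquad\text{for some }x\in[Q,T].
\]
Let $\mathcal E$ consist of the ideals $\fe(\rho)$ with $\rho$ exceptional. The stated property follows by expanding $\psi$ in irreducible characters.

By \eqref{eq:cheb}, for any fixed $D'$ and large $T$, every $\fe\in\mathcal E$ has norm greater than $\Lambda^{D'}$. By dyadic summation, it is therefore enough to prove the following claim: \emph{for $\Lambda^D\le R\le2T$, there are $O(\Lambda^{O(D)}R^{1/4})$ exceptional $\rho$ with $\Nm{\fe(\rho)}\le R$.}

The group $\rho(\Gamma_\Omega)$ is abelian. By Clifford theory, $\rho$ is induced from a representation $\rho_1$ of $\Gamma_k$, where $E\subseteq k\subseteq\Omega$ and $\rho_1(\Gamma_\Omega)$ consists of scalars. The prime sums for $\rho$ over $E$ and for $\rho_1$ over $k$ differ by $O(\sqrt x+\Lambda)$. The projective representation attached to $\rho_1$ factors through $\Gal(\Omega/k)$. So there are $O(1)$ possibilities for $k$ and for this projective representation, and we fix both.

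If $\rho_0$ is one of the remaining representations $\rho_1$, every other one is $\rho_0\otimes\chi$ for a Hecke character $\chi$ of $k$ of bounded order. The discriminant of $k$ and the norm of the conductor of $\chi$ are at most $R^{O(1)}$. By class field theory, there are at most $R^{O(1)}$ such characters. For $\chi\ne\chi'$, the convexity bound for $L(s,\chi\overline{\chi'})$ gives
\[
 \sum_\fn\chi(\fn)\overline{\chi'(\fn)}\,e^{-\Nm\fn/N}\ll N^{1/2}R^{O(1)}.
\]
For $\chi=\chi'$, the sum is $O(N(\log N)^B)$. By duality, there is a $c=O(1)$ such that
\begin{equation}\label{eq:ls}
 \sum_\chi\Bigl|\sum_{\Nm\fn\le N}a_\fn\chi(\fn)\Bigr|^2\ll N(\log N)^B\sum_\fn|a_\fn|^2\qquad\text{for }N\ge R^c.
\end{equation}

At the cost of a factor $2$ in the lower bound defining exceptional representations, we may restrict $x$ to the $O(\Lambda^{D+2})$ points $Q(1+\Lambda^{-D-1})^i$. Fix such an $x$, and let $t=\lceil c\log R/\log x\rceil\ll\Lambda$. Apply \eqref{eq:ls} with $N=x^t$ to the $t$-th power of
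\[
 \sum_{Q<\Nm p\le x}\mathrm{tr}\,\rho_0(\Frob_p)\,\chi(p).
\]
Its coefficients satisfy $\sum|a_\fn|^2\le t!\,(B^3x)^t$. Hence the number of $\chi$ for which this prime sum has absolute value at least $x\Lambda^{-D}/2$ is
\[
 \ll\Lambda^B\,t!\,(4B^3\Lambda^{2D})^t\ll\Lambda^{O(Dt)}\le\Lambda^{O(D)}R^{O(D\log\Lambda/\Lambda^\eta)}\ll\Lambda^{O(D)}R^{1/4}.
\]
This proves the claim.
\end{proof}

\subsection{Counting lifts}\label{ssn:lifts}

We first recall the Poisson formula. Write $\langle\cdot,\cdot\rangle$ for the local Tate pairing, with values in the complex roots of unity. For a function $f_v$ on $H^1(\Gamma_v,A)$, put
\[
 \hat f_v(\omega)=\frac1{|H^0(\Gamma_v,A)|}\sum_{\chi\in H^1(\Gamma_v,A)}f_v(\chi)\langle\chi,\omega\rangle .
\]
If $f_v$ is the indicator function of the unramified classes for almost all $v$, then
\begin{equation}\label{eq:poisson}
 \frac1{|H^0(\Gamma_E,A)|}\sum_{\chi\in H^1(\Gamma_E,A)}\prod_vf_v(\chi_v)
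 =\frac1{|H^0(\Gamma_E,A^*)|}\sum_{\omega\in H^1(\Gamma_E,A^*)}\prod_v\hat f_v(\omega_v).
\end{equation}
Both sums are finite. See \cite[Section~2]{ao}, or argue as follows. By linearity, we may take the $f_v$ to be indicator functions of cosets. If a global class lies in all these cosets, translation by it reduces \eqref{eq:poisson} to the Greenberg--Wiles formula \cite[Theorem~2.19]{ddt}. Otherwise, both sides vanish, by the Poitou--Tate sequence.

\begin{proposition}\label{prop:key}
Let $(\Sigma,A,\phi_0)$ be a lifting datum. Let $\psi$ be a real class function on $J$ with $|\psi|\le u$, and let $b_\psi=\avg(\psi)$. There is a number $c_\psi$, independent of $T$, $\eta$ and $D$, such that whenever $\Nm\Sigma\le\Lambda^D$, we have $c_\psi\ll\Lambda^{O(\eta)}$ and
\[
 R_\psi(T)=c_\psi T\Lambda^{b(A)+b_\psi-1}+O\bigl(T\Lambda^{b(A)+|b_\psi|-2+O(\eta)}\bigr).
\]
The implied constants do not depend on the datum. If $\psi\ge0$ and $b(A)+b_\psi>0$, then $c_\psi>0$.
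\end{proposition}

\begin{proof}
Note that $B^{|\Sigma|}\ll\Lambda^\eta$. Let $\Omega$ be the compositum of $\hat F(\mu_u)$ and the field cut out by $\phi_0\bmod A$. Apply Lemma~\ref{lem:sieve} to $\Omega$, and call an ideal \emph{bad} if it is divisible by an element of $\mathcal E$. Summing over squarefree ideals, we have
\begin{equation}\label{eq:bad}
 \sum_{\fa\text{ bad},\ \Nm\fa\le T}\frac{B^{2\nu(\fa)}}{\Nm\fa}\ll\Lambda^{O(1)-D}.
\end{equation}

\emph{Step 1: removing the dependence at large primes.}
For $\phi\in\Phi$, let $h_\phi(p)=\psi((\phi,\pi)(\Frob_p))$ if $p\notin\Sigma$ and $p\nmid\fa(\phi)$, and let $h_\phi(p)=0$ otherwise. Define $h'_\phi$ in the same way, but with the value $b_\psi$ at those large primes that satisfy $p\notin\Sigma$ and $p\nmid\fa(\phi)$. By definition,
\[
 R_\psi(T)=\sum_{\phi\in\Phi^*}\bS\bigl(h_\phi,T/\Nm{\fa(\phi)}\bigr).
\]
Let $\phi\in\Phi^*$ be such that $\fa(\phi)$ has norm at most $T$ and is not bad. Since $(\phi,\pi)$ has image $J$, Lemma~\ref{lem:sieve} shows that $h_\phi$ has mean $b_\psi$. So Lemma~\ref{lem:lsd}(i) applies to $h_\phi$ and $h'_\phi$. For bad $\fa(\phi)$, we use the trivial bound and \eqref{eq:bad}. At most $B^{|\Sigma|+\nu(\fa)}$ maps $\phi$ have $\fa(\phi)=\fa$. Hence replacing every $h_\phi$ by $h'_\phi$ changes the sum by $O(T\Lambda^{O(1)-D})$.

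\emph{Step 2: passing from $\Phi^*$ to $\Phi$.}
For $p\notin\Sigma$, local duality and the local Euler characteristic formula give
\begin{equation}\label{eq:local}
 |H^1_{\rm ur}(\Gamma_p,A)|=|H^0(\Gamma_p,A)|,\qquad [H^1(\Gamma_p,A):H^1_{\rm ur}(\Gamma_p,A)]=|H^0(\Gamma_p,A^*)|.
\end{equation}
The lifts of $\phi_0\bmod A$ are the maps $\chi\phi_0$, where $\chi$ is a cocycle with values in $A$. Locally at $p$, an unramified lift exists, and the unramified lifts correspond to a coset $V_p=\chi_p^0+H^1_{\rm ur}(\Gamma_p,A)$. We take $\chi^0_p=0$ when $\phi_0$ is unramified at $p$.

If $\phi\in\Phi\setminus\Phi^*$, its inertia groups outside $\Sigma$ generate a proper submodule $A'$ of $A$. For given $A'$, there are at most $B^{|\Sigma|}$ choices for $\phi\bmod A'$. Fix one, and apply the previous paragraph to $A'$. A lift is determined, up to $O(B^{|\Sigma|})$ choices, by its local classes modulo $H^1_{\rm ur}(\Gamma_p,A')$ for $p\notin\Sigma$. So the number of these $\phi$ with $\fa(\phi)=\fa$ is
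\[
 \ll\Lambda^{O(\eta)}\prod_{p\mid\fa}\theta'(p),\qquad\text{where }\theta'(p)=|H^0(\Gamma_p,A'^*)|-1.
\]
By Burnside's lemma and Lemma~\ref{lem:small}, $\theta'$ has mean $b(A')$. As $A^*\to A'^*$ is surjective and not injective, $b(A')\le b(A)-1$. The total contribution of these $\phi$ is thus $O(\Lambda^{O(\eta)}\bS(h,T))$, where $h=\theta'+u$ at small primes outside $\Sigma$ and $h=\theta'+|b_\psi|$ at large primes. By Lemma~\ref{lem:lsd}(ii), this is within the stated error term. It remains to evaluate
\[
 R'=\sum_{\phi\in\Phi}\bS\bigl(h'_\phi,T/\Nm{\fa(\phi)}\bigr).
\]

\emph{Step 3: Poisson summation.}
Fix coprime squarefree ideals $\fa,\fb$ prime to $\Sigma$, and consider the sum of $h'_\phi(\fb)$ over the $\phi\in\Phi$ with $\fa(\phi)=\fa$. The summand depends only on the class of the cocycle $\chi$, and each class contains $|A|/|H^0(\Gamma_E,A)|$ cocycles. So the sum is $|A|$ times the left side of \eqref{eq:poisson}, for the following functions.

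At $v\in\Sigma$, the function $f_v$ is the indicator function of $0$, and $\hat f_v$ is constant. At $p\notin\Sigma$, the table gives $f_p$ and $\hat f_p(\omega_p)/\langle\chi^0_p,\omega_p\rangle$. It follows from \eqref{eq:local} and the fact that the unramified subgroups are orthogonal complements.
\[
\begin{array}{c|c|c|c}
 & f_p&\omega_p\text{ unramified}&\omega_p\text{ ramified}\\\hline
 p\nmid\fa\fb&\one_{V_p}&1&0\\
 p\mid\fa&1-\one_{V_p}&\theta_\omega(p)&0\\
 p\mid\fb&h'_\phi(p)\one_{V_p}&\bar\psi(p)&w_p(\omega)
\end{array}
\]
Here
\[
 \theta_\omega(p)=|H^0(\Gamma_p,A^*)|\,\one_{\omega_p=0}-1.
\]
For small $p$, the number $\bar\psi(p)$ is the average of $\psi$ over the $A$-coset given by $\Frob_p$ in $J/A$, and $|w_p(\omega)|\le u$. For large $p$, the function $f_p$ is constant on $V_p$. Hence $\bar\psi(p)=b_\psi$ and $w_p(\omega)=0$ for large $p$.

Let $\fc(\omega)$ be the product of the primes outside $\Sigma$ at which $\omega$ ramifies. Put $h_\omega=\theta_\omega+\bar\psi$ at the primes $p\notin\Sigma$ with $p\nmid\fc(\omega)$, and $h_\omega=0$ elsewhere. Summing \eqref{eq:poisson} over $\fa$ and $\fb$ gives
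\begin{equation}\label{eq:dual}
 R'=\kappa\sum_{\omega\in H^1(\Gamma_E,A^*)}w(\omega)\,\bS\bigl(h_\omega,T/\Nm{\fc(\omega)}\bigr),
\end{equation}
where
\[
 \kappa=\frac{|A|}{|H^0(\Gamma_E,A^*)|\prod_{v\in\Sigma}|H^0(\Gamma_v,A)|},\qquad
 w(\omega)=\prod_{p\notin\Sigma}\langle\chi_p^0,\omega_p\rangle\prod_{p\mid\fc(\omega)}w_p(\omega).
\]

\emph{Step 4: the dual sum.}
Only those $\omega$ contribute for which all prime factors of $\fc(\omega)$ are small. By Lemma~\ref{lem:nilp}, the sum of $|w(\omega)|$ over the classes with $\fc(\omega)=\fc$ is $O(\Lambda^\eta B^{2\nu(\fc)})$. Over the squarefree products $\fc$ of small primes, we have
\begin{equation}\label{eq:rankin}
 \sum_\fc\frac{B^{2\nu(\fc)}}{\Nm\fc^{1-1/\log Q}}\ll\Lambda^{O(\eta)}.
\end{equation}
Therefore the terms of \eqref{eq:dual} with $\Nm{\fc(\omega)}>\sqrt T$ contribute $O(T\Lambda^{O(1)}\exp(-\Lambda^{1-\eta}/2))$. By \eqref{eq:bad}, those with $\fc(\omega)$ bad contribute $O(T\Lambda^{O(1)-D})$.

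Let $\omega$ be one of the other classes, and let $P_\omega$ be the corresponding $A^*$-torsor. For $p\notin\Sigma$ with $p\nmid\fc(\omega)$, the number of fixed points of $\Frob_p$ on $P_\omega$ is $\theta_\omega(p)+1$. The field cut out by $P_\omega$ over $\Omega$ is Galois over $E$ and abelian over $\Omega$. By Lemma~\ref{lem:sieve} and Burnside's lemma, $h_\omega$ has mean
\[
 |P_\omega/\Gamma_E|-1+b_\psi.
\]

An element of $\Gamma_E$ has either no fixed point on $P_\omega$, or as many as it has on $A^*$. Suppose that $\omega_p\ne0$ for some $p\notin\Sigma$. If $\omega_p$ is unramified, then $\Frob_p$ has no fixed point. If it is ramified, an element of the inertia group acts by a nonzero translation. In both cases $P_\omega$ has fewer orbits than $A^*$, so the mean of $h_\omega$ is at most $b(A)+b_\psi-1$. By Lemma~\ref{lem:lsd}(ii) and \eqref{eq:rankin}, all these $\omega$ together contribute $O(T\Lambda^{b(A)+b_\psi-2+O(\eta)})$.

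There remains the group $Y$ of classes that vanish at every $p\notin\Sigma$. It has order $O(\Lambda^\eta)$. For $\omega\in Y$, we have $\fc(\omega)=1$, $w(\omega)=1$ and $h_\omega=h_0$. At the small primes outside $\Sigma$, the function $h_0$ is given by a class function on $\Gal(\Omega/E)$ with average $b(A)+b_\psi$. This class function does not depend on $T$, and it is nonnegative if $\psi$ is. Let $h$ be the function that Lemma~\ref{lem:small} attaches to it. Lemmas~\ref{lem:lsd}(ii) and~\ref{lem:small} now give the proposition, with
\[
 c_\psi=\frac{\kappa\,|Y|\,W(h)}{\Gamma(b(A)+b_\psi)}.\qedhere
\]
\end{proof}

\subsection{Summation over the pieces and restriction to division algebras}\label{ssn:summation}

\begin{lemma}\label{lem:summation}
Let $H_\xi\ge1$ be real numbers, and let $N_\xi$ be nonnegative functions that vanish on $(0,1)$. Let $b\ge0$ and $0<\delta\le\frac12$, and assume \eqref{eq:sum}. Assume also that there are numbers $C_\xi$ such that, for every $D$ and all $T$ large in terms of $D$,
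\[
 N_\xi(T)=C_\xi T(\log T)^{b-1}+O_D\bigl(T(\log T)^{b-1-\delta}\bigr)\qquad\text{whenever }H_\xi\le(\log T)^D.
\]
Then $C=\sum_\xi C_\xi/H_\xi$ converges, and
\[
 \sum_\xi N_\xi(T/H_\xi)=CT(\log T)^{b-1}+O\bigl(T(\log T)^{b-1-\delta}\bigr).
\]
\end{lemma}

\begin{proof}
Take $D$ large. Choose $T$ with $\log T$ a large multiple of $H_\xi^{1/D}$, and compare the two estimates for $N_\xi(T)$. This gives $0\le C_\xi\ll H_\xi^{3\delta/4}$, so $C$ converges.

Now let $T$ be any large number, and let $\Lambda=\log T$. By \eqref{eq:sum}, the terms with $H_\xi>\Lambda^D$ contribute $O(T\Lambda^{B+b-D\delta/4})$, both to the sum and to the claimed main term. For the other terms, use the hypothesis at $T/H_\xi$ with $2D$ in place of $D$, together with
\[
 (\log(T/H_\xi))^{b-1}=\Lambda^{b-1}\bigl(1+O(\Lambda^{-1}\log H_\xi)\bigr).
\]
The errors are summable by \eqref{eq:sum}.
\end{proof}

Let $\xi$ be a piece containing an extension $L$. Then $\avg(\psi_0)=(u-1)\beta(L)$. Since $\hat F/E$ is unramified outside $\Sigma$, we have $A\subseteq A_L$, and hence $b(A)\le b(A_L)$. It follows that
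\[
 b(A)+|\avg(\psi_1)|\le b(A)+\avg(\psi_0)\le b.
\]
The exponents $b(A)+\avg(\psi_i)$ take only finitely many values, and $\Nm\Sigma\ll H_\xi$. So \eqref{eq:piece} and Proposition~\ref{prop:key}, with $\eta$ small enough, give the hypothesis of Lemma~\ref{lem:summation} for some $\delta>0$. This proves the formula of Theorem~\ref{thm:galois}(i), with $C\ge0$ and an error term $O(X^{1/a}(\log X)^{b-1-\delta})$.

An algebra $L\in\mathcal L$ is a division algebra if and only if $\mathrm{lcm}_v\,m_v=M$. Discard the pieces that contain no division algebra. Within a piece, $\mathrm{lcm}_v\,m_v$ depends only on whether $\fb=1$, and it can only increase when $\fb\neq1$. So each remaining piece either consists of division algebras, or its division algebras are its elements with $\fb\ne1$. In the second case, $J$ meets $\mathcal C$, so $\avg(\psi_0)>0$. The elements with $\fb=1$ number at most $R_\psi(T)$ for $\psi=0$, and this sum has the smaller exponent $b(A)$. Hence Lemma~\ref{lem:summation} also gives the formula of Theorem~\ref{thm:galois}(ii), again with $C\ge0$.

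\subsection{Positivity of the leading coefficient}\label{ssn:positivity}

Let $L_0\in\mathcal L$ correspond to $(\phi_0,\lambda_0)$. Let $\Sigma\supseteq S$ contain the support of $\lambda_0$ and the primes at which $\phi_0$ ramifies. Let $A\subseteq G$ be an abelian normal subgroup killed by $u$. For the lifting datum $(\Sigma,A,\phi_0)$, consider the pairs $(\phi,\lambda)$ satisfying (I) and (II) such that $\phi\in\Phi^*$, $\lambda=\lambda_0$ on $\Sigma$, and $e_pm_p\le u$ outside $\Sigma$. They define elements of $\mathcal L$, which are division algebras if $L_0$ is one.

These pairs are counted by \eqref{eq:piece} with $\sigma_\xi=0$. As $\psi_1\le\psi_0$, either $\psi_1=\psi_0$ on $J$, or $\avg(\psi_1)<\avg(\psi_0)$. In both cases, Proposition~\ref{prop:key} shows that the number of these pairs of height at most $T$ is
\begin{equation}\label{eq:lower}
 \gg T(\log T)^{b(A)+\avg(\psi_0)-1},
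\end{equation}
provided that $b(A)+\avg(\psi_0)>0$.

If $u$ divides $|G|$, take $A$ central of order $u$. Then \eqref{eq:lower} produces extensions with $A_L\ne1$, so $b>0$. If $u\nmid|G|$, then $b>0$ by Remark~\ref{rk:cases}. Now choose $L_0$ at which the maximum defining $b$ is attained, and take $A=A_{L_0}$. Then $J$ is the image of $(\phi_0,\pi)$, so $b(A)+\avg(\psi_0)=b$. By \eqref{eq:lower}, $C>0$ in both parts of Theorem~\ref{thm:galois}. The proof is complete. \qed

\begin{remark}
The exponent $1/a$ is correct for \emph{every} nilpotent group $G$. Indeed, suppose that $\mathcal L\neq\emptyset$ and that Theorem~\ref{thm:galois} does not apply, so that $u$ divides $|G|$. Proposition~\ref{prop:key} does not use the hypothesis on elements of order $u$. Thus \eqref{eq:lower}, with $A$ central of order $u$, and Lemma~\ref{lem:nilp} give $X^{1/a}\ll N(X)\ll X^{1/a}(\log X)^{O(1)}$. For fields, the exponent is due to Kl\"uners and Malle \cite{km}.
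\end{remark}

\section{General extensions}\label{sn:general}

In this section, extensions need not be Galois. We state Theorem~\ref{thm:family} in Subsection~\ref{ssn:main2} and prove it in Subsection~\ref{ssn:proof2}. In Subsection~\ref{ssn:all}, we apply it to Question~\ref{qn}. The notation of Subsection~\ref{ssn:main} is no longer in force, and $\hat F$ now denotes the Galois closure of $F/\Q$.

\subsection{Notation and main theorem}\label{ssn:main2}

Fix $n\geq2$ and a set $\mathcal Z$ of pairwise non-isomorphic number fields, all of the same degree $z$. Let $\mathcal M$ be the set of extensions $L/K$ of degree $n$ whose center is isomorphic to a field in $\mathcal Z$, and assume $\mathcal M\neq\emptyset$. By Proposition~\ref{prop:classif}, the types of these extensions all have the same rank $r$, with $r^2=n[F:\Q]/z$. Put $M=mr$.

Let $L\in\mathcal M$ have center $Z$ and type $\bj$. For $\gamma\in\Gal(Z\hat F/Z)$, put
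\[
 c_L(\gamma)=\gcd\nolimits_O\bigl(j_O\cdot\cycgcd(\gamma|_O)\bigr).
\]
This number divides $r$. Let $u$ be the least prime that divides $c_L(\gamma)$ for some $L\in\mathcal M$ and some $\gamma$. We put $u=\infty$ if there is no such prime. If $u<\infty$, let $\beta(L)$ be the proportion of $\gamma$ with $u\mid c_L(\gamma)$.

\begin{theorem}\label{thm:family}
Assume that $O(Y^\vartheta)$ fields $Z\in\mathcal Z$ satisfy $d(Z/\Q)\le Y$. Let $N(X)$ be the number of $L\in\mathcal M$ with $d(L/K)\le X$.
\begin{enumerate}
\item If $u<\infty$ and $\vartheta<\frac u{u-1}$, there are $C,\delta>0$ such that
\[
 N(X)=CX^{1/a}(\log X)^{b-1}\bigl(1+O((\log X)^{-\delta})\bigr),
\]
where $a=M^2\left(1-\frac1u\right)$ and $b=(u-1)\max_{L\in\mathcal M}\beta(L)$.
\item The statement remains true if $\mathcal M$ is replaced throughout by its subset of division algebras.
\item In all cases, $N(X)\ll_\epsilon X^{\max(\vartheta,2)/M^2+\epsilon}$. If $u=\infty$, then $N(X)\ll X^{\vartheta/M^2}$.
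\end{enumerate}
\end{theorem}

\begin{remark}
The growth condition holds for any single center, whether or not it lies in $F$. It also holds for the Galois extensions of a fixed number field with any given finite group, by \cite{wright} in degree at most $4$ and by \cite[Proposition~1.3]{ev} in higher degree. No asymptotic formula for the centers is needed.
\end{remark}

\subsection{Summation over the centers}\label{ssn:proof2}

We count the triples $(Z,\bj,\alpha)$ of Proposition~\ref{prop:classif}, with $Z\in\mathcal Z$. Let $S_Z$ be the set of places of $Z$ above $\infty$, above a rational prime that ramifies in $F$, or above a rational prime lying below a ramified place of $K$. Both $|S_Z|$ and $\Nm{S_Z}$ are bounded. At $p\notin S_Z$, condition \eqref{eq:embed} says that $m_p$ divides $c_L(\Frob_p)$.

\subsubsection{Upper bounds.}
If $d(L/Z)\le y^{M^2}$, the product of the primes at which $\alpha$ ramifies has norm at most $y^2$. So there are $O(y^{2+\epsilon})$ such triples for each $Z$, uniformly in $Z$. Take $y\asymp X^{1/M^2}/d(Z/\Q)$ and sum over $Z$ to get the first bound in (iii). If $u=\infty$, then $\alpha$ is unramified outside $S_Z$. There are then $O(1)$ triples for each $Z$, which gives the second bound.

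\subsubsection{The main term.}
Assume the hypotheses of (i), and put $H=d(L/\Q)^{1/a}$. Given a triple, let $\Sigma=S_Z\cup\{p\mid m_p>u\}$. Two triples lie in the same \emph{piece} $\xi$ if they have the same $Z$, $\bj$ and $\Sigma$, and the same invariants on $\Sigma$. The height of an element of $\xi$ is $H_\xi\Nm\fb$, where $\fb$ is the product of the ramified primes outside $\Sigma$, and
\[
 H_\xi\ge d(Z/\Q)^{u/(u-1)}\,\Nm{\Sigma\setminus S_Z}^{1+1/u^2}.
\]
Let $N_\xi(T)$ count the elements of $\xi$ with $\Nm\fb\le T$. Since $\vartheta<\frac u{u-1}$ and the degree of $Z$ is fixed, \eqref{eq:sum} holds for small $\delta$.

Let $h$ be the indicator function of the primes $p\notin\Sigma$ with $u\mid c_L(\Frob_p)$. Let $\sigma_\xi$ be the sum of the invariants on $\Sigma$. As in \eqref{eq:piece},
\[
 N_\xi(T)=\frac1u\bS\bigl((u-1)h,T\bigr)+\Bigl(\one_{\sigma_\xi=0}-\frac1u\Bigr)\bS(-h,T).
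\]
If $H_\xi\le(\log T)^D$, Lemmas~\ref{lem:lsd}(ii) and~\ref{lem:small} apply with $k=Z$ and $\Omega=Z\hat F$. The two functions have means $(u-1)\beta(L)$ and $-\beta(L)$, and these take finitely many values. With $\eta$ small, we obtain the hypothesis of Lemma~\ref{lem:summation}, where
\[
 C_\xi=\frac{W((u-1)h)}{u\,\Gamma(b)}>0\quad\text{if }(u-1)\beta(L)=b,\qquad C_\xi=0\quad\text{otherwise.}
\]
We apply that lemma with each triple weighted by $1/|\Aut(Z)|$, and we get the formula in (i) for this weighted count. A piece that contains a division algebra contains at most one other kind of algebra, namely its element with $\fb=1$. So the same argument gives the weighted form of (ii).

\subsubsection{Removing the weights.}
An extension $L/K$ has total weight $1/|\Out(L/K)|$. It thus suffices to show that the triples fixed by some automorphism $\sigma\ne1$ of $Z$ are negligible. Let $\mathfrak r$ be the product of the primes at which such an $\alpha$ ramifies. Then $\sigma(\mathfrak r)=\mathfrak r$. Moreover, $\sigma$ cannot fix a prime $p$ with $Z_p=\Q_\ell$. So $\Nm{\mathfrak r}$ is a divisor of $d(Z/\Q)$ times a squarefull integer.

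If $H\le T$, then $\Nm{\mathfrak r}\ll y$, where $y=T/d(Z/\Q)^{u/(u-1)}\ge1$. The number of these triples with center $Z$ is therefore
\[
 \ll d(Z/\Q)^\epsilon y^{1/2+\epsilon}\le d(Z/\Q)^\epsilon y^{1-\delta}.
\]
For small $\epsilon$ and $\delta$, the sum over $Z$ is $O(T^{1-\delta})$. This completes the proof of Theorem~\ref{thm:family}. \qed

\subsection{Counting all extensions of a given degree}\label{ssn:all}

Let $\vartheta_t$ be the infimum of the $\vartheta$ such that every number field $E$ has $O_{E}(Y^\vartheta)$ extensions of degree $t$ with discriminant of norm at most $Y$. Schmidt \cite{schmidt} proved that $\vartheta_t\le(t+2)/4$. The \emph{weak Linnik conjecture} asserts that $\vartheta_t\le1$ for all $t$.

\begin{lemma}\label{lem:degrees}
Let $L/K$ have degree $n$ and center $Z$, and let its type have rank $r$.
\begin{enumerate}
\item The extension is outer if and only if $r=1$.
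\item If $t=[Z:Z\cap\hat F]$, then $tr$ divides $n$.
\item If $r\ge2$ and $c_L$ is identically $1$, then $L$ is not a division algebra, and $\ell^2\mid n$ for some prime $\ell\le r$.
\end{enumerate}
\end{lemma}

\begin{proof}
An extension is outer if and only if $\Cent_L(K)=Z$ \cite[Theorem~3.3]{gs}. So (i) follows from Proposition~\ref{prop:classif}.

Let $Z_0=Z\cap\hat F$. The groups $\Gamma_{Z_0}$ and $\Gamma_Z$ have the same orbits $O$ on $\Hom(F,\overline\Q)$. Each orbit gives an extension of $F$ whose degree over $\Q$ is $|O|[Z_0:\Q]$. Hence $[F:\Q]$ divides $w[Z_0:\Q]$, where $w=\gcd_O(|O|j_O)$. In the factorization
\[
 n=t\cdot r\cdot\frac rw\cdot\frac{w[Z_0:\Q]}{[F:\Q]},
\]
all four factors are therefore integers. This proves (ii) and shows that $(r/w)^2\mid n$.

If $r\geq2$ and only one $j_O$ is nonzero, then $c_L$ is not identically $1$, by \cite[Theorem~1]{fks}. If several $j_O$ are nonzero, then $L$ contains a nontrivial idempotent, and $r/w\ge2$. This proves (iii).
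\end{proof}

\begin{theorem}\label{thm:all}
Let $n\ge2$, and consider the extensions $L/K$ of degree $n$ with $d(L/K)\le X$.
\begin{enumerate}
\item Assume that $\vartheta_t<\frac n{n-t}$ for every proper divisor $t$ of $n$. This holds if $n\le11$ or $n$ is prime. If a non-outer extension of degree $n$ exists, the number of non-outer extensions is asymptotic to $CX^{1/a}(\log X)^{b-1}$ for some $a,b,C>0$. The same is true for division algebras.
\item Assume that $\vartheta_t<4$ for every proper divisor $t$ of $n$. This holds if $n\le27$ or $n$ is prime. Then the proportion of non-outer extensions is $O(X^{-\delta})$ for some $\delta>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
The unconditional cases follow from Schmidt's bound. We sort the non-outer extensions by their rank $r\ge2$, and we let $\mathcal Z$ be the set of centers that occur in rank $r$. By Lemma~\ref{lem:degrees}(ii), we may take for $\vartheta$ any number greater than $\max_{t\mid n/r}\vartheta_t$.

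In (i), we can thus take $\vartheta<\frac r{r-1}$. If $u<\infty$, then $u\le r$, so Theorem~\ref{thm:family}(i) applies. If $u=\infty$, rank $r$ contributes $O(X^{\vartheta/M^2})$. Take $\ell$ as in Lemma~\ref{lem:degrees}(iii), so that
\[
 \frac\vartheta{M^2}<\frac1{m^2r(r-1)}\le\frac1{m^2\ell(\ell-1)}.
\]
The algebra of $\ell\times\ell$ matrices over $K\otimes_FF'$, with $[F':F]=n/\ell^2$, is an extension of degree $n$ and rank $\ell$ with $c_L=\ell$. So rank $\ell$ contributes with exponent $1/(m^2\ell(\ell-1))$, and rank $r$ is negligible. Adding the finitely many ranks proves (i). For division algebras, the case $u=\infty$ does not occur.

For (ii), put $Y=X^{1/m^2}$. By Theorem~\ref{thm:family}(iii), rank $r$ contributes $O(Y^{4/r^2-\delta})$ for some $\delta>0$. The field extensions $F'/F$ of degree $n$ give distinct outer extensions $L=K\otimes_FF'$, with $d(L/K)\ll d(F'/F)^{m^2}$. If $n$ is even, the quadratic extensions of a fixed field give $\gg Y$ of them. If $n$ is odd, there are $\gg Y^{1/2}$ of them by \cite[Theorem~1.1]{ev}. In that case $r\ge3$, and $\frac49<\frac12$.
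\end{proof}

\begin{corollary}
Let $2\le n\le5$. The number of all extensions $L/K$ of degree $n$ with $d(L/K)\le X$ is asymptotic to $CX^{1/m^2}$ for some $C>0$. If $K$ is a division algebra, the same is true of the extensions that are division algebras.
\end{corollary}

\begin{proof}
For outer extensions, both formulas are in \cite[Corollary~3.10]{gs}. By Theorem~\ref{thm:family}(iii), the other extensions number $O(X^{1/(2m^2)+\epsilon})$.
\end{proof}

Finally, we show that the growth condition cannot be removed without settling the corresponding problem for fields.

\begin{proposition}\label{prop:equiv}
The weak Linnik conjecture holds if and only if the asymptotic formula of Theorem~\ref{thm:family}(i) holds for all $K$, $n$ and $\mathcal Z$ with $u<\infty$.
\end{proposition}

\begin{proof}
Under the conjecture, every family $\mathcal Z$ satisfies the growth condition. Conversely, let $E$ be a number field, $t\geq1$ an integer, and $\ell$ a prime. Take $K=E$ and $n=t\ell^2$, and let $\mathcal Z$ contain all fields of degree $t[E:\Q]$. Then $r=u=\ell$, so $a=\ell(\ell-1)$. For each extension $Z/E$ of degree $t$, the algebra of $\ell\times\ell$ matrices over $Z$ lies in $\mathcal M$ and has discriminant $d(Z/E)^{\ell^2}$. The asymptotic formula therefore gives $\vartheta_t\le\ell/(\ell-1)$. Now let $\ell\to\infty$.
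\end{proof}

\end{document}
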